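\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZF}{{\sf ZF}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\EA}{{\sf EA}}
\newcommand{\UE}{{\rm UE}}
\newcommand{\HH}{{\rm (H)}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\No}{\mathsf{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Hydras for rank-into-rank embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A computable hydra battle is attached to each finite pattern of elementary embeddings between levels of the cumulative hierarchy. Its termination is equivalent to the 1-consistency of $\ZF$ with such embeddings. If the hydra may put questions to Hercules, the existence of winning strategies is equivalent to the 1-consistency of $\ZFC$ with such embeddings. This covers the axioms I3 and I1, and a variant gives a statement unprovable in $\ZFC+{\rm I0}$.
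\end{abstract}

\section{Introduction}

The hydra battle of L. Kirby and J. Paris \cite{KP} always ends, although first-order arithmetic cannot prove this. W. Buchholz \cite{Bu} found such a battle for iterated inductive definitions. T. Arai \cite{A1} reached the set theory
\[
{\sf KP}\omega+(V=L)+\Pi_1\mbox{-Collection}+\mbox{`an uncountable regular ordinal exists'},
\]
taken with urelements. His hydras contain symbols indexed by formulas, and their responses depend on truth in the constructible hierarchy, so the battle is not computable. In \cite{A2} he gave a computable battle for the weaker theory {\sf KPM}. Its termination is equivalent, over elementary arithmetic $\EA$, to the 1-consistency (uniform $\Sigma^0_1$-reflection) of that theory.

We obtain computable battles, with the same exact calibration, for rank-into-rank axioms. A \emph{pattern} $P$ (Definition \ref{df:pattern}) describes finitely many elementary embeddings between sets $V_\alpha$, and $\Phi_P$ says that they exist. Among the sentences $\Phi_P$ are I3 and I1, which assert a nontrivial elementary embedding of some $V_\lambda$, resp.\ $V_{\lambda+1}$, into itself. So are the choiceless axioms about $V_{\lambda+r}$ for $r\geq2$.

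A hydra is a finite tree whose nodes carry heads and finitely many points, and whose edges carry tuples of points. It contains no formulas. The pattern determines an initial hydra $A_x$ with $x$ heads. In each round Hercules chops off a head, and the hydra picks one of finitely many responses. In an \emph{$n$-battle} the sizes of the labels are bounded by $n$. We treat two settings at once.
\begin{itemize}
\item \emph{Plain battles}, with $T=\ZF+\Phi_P$. As in \cite{A1}, Hercules has nothing to decide. Let $h_n(x)$ be the length of the longest $n$-battle starting with $A_x$.
\item \emph{Battles with questions}, with $T=\ZFC+\Phi_P$. The hydra may also ask Hercules to compare two points. Let $h_n(x)$ be the least number of rounds in which he can force the death of $A_x$ in an $n$-battle.
\end{itemize}
Put $h_n(x)=\infty$ if there is no such number. Let $\HH$ be the $\Pi^0_2$-sentence $\forall n\forall x\,(h_n(x)<\infty)$.

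\begin{theorem}\label{th:main}
The following hold for every pattern, in either setting.
\begin{enumerate}
\item $T+{}$`$T$ has a transitive model' proves $\HH$.
\item For \emph{each} $n$, $T$ proves $\forall x\,(h_n(x)<\infty)$. Every provably total recursive function of $T$ is eventually dominated by some $h_n$.
\item $\EA$ proves that $\HH$ is equivalent to the 1-consistency of $T$. Hence $T$, if consistent, does not prove $\HH$.
\end{enumerate}
\end{theorem}

Let $\UE$ say that there is a $\lambda$ such that, for every ordinal definable $A\subset V_{\lambda+1}$, some elementary embedding of $(V_{\lambda+1},\in,A)$ into itself has critical point below $\lambda$. By \cite{ABGL}, $\UE$ is equivalent over $\ZFC$ to the existence of an ultraexacting cardinal, and $\ZFC+\UE$ is equiconsistent with $\ZFC+{\rm I0}$.

\begin{theorem}\label{th:ue}
For the battles of section \ref{sect:ue}, Theorem \ref{th:main} holds with $\UE$ in place of $\Phi_P$. In the setting with questions, $\ZFC+{\rm I0}$, if consistent, does not prove the resulting sentence $\HH$.
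\end{theorem}

We do not know whether the questions can be dropped for the theories with choice. Also, \cite{A1} bounds certain non-recursive provably total functions, whereas a computable battle can only be expected to bound the recursive ones.

For comparison, H. Friedman \cite{F2} has announced finite games on order invariant relations which yield statements equivalent to the consistency of $\ZFC$ with $n$-huge cardinals, and has named the level of I1 as a goal. By a method of Woodin, $\ZF+{\rm I3}$ already gives models of $\ZFC$ with $n$-huge cardinals, see \cite[section 6]{Go}.

The idea of the proof is as follows. The responses are what remains of the steps of a cut elimination when all formulas are erased. Hence a proof of a false $\Sigma^0_1$-sentence tells the hydra how to survive forever. This use of proofs follows \cite{A1,A2}, and the reading of a cut as a move with backtracking is that of T. Coquand \cite{Co}. Termination is shown by the reducibility method of Tait and Girard \cite{Gi}. Sets store the evidence for their members, as in J.-L. Krivine's realizability \cite{Kr}; see \cite{Mo} for a normalization theorem with inaccessible sets. The point is that reducibility can be defined without formulas, and so locally that an embedding of $V_\alpha$ preserves it.

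Section \ref{sect:theory} interprets $T$ in an auxiliary theory $K$. Section \ref{sect:hydra} defines the battles and proves the upper bound. Section \ref{sect:proof} attaches proof figures to hydras, and section \ref{sect:red} completes the proof of Theorem \ref{th:main}. Theorem \ref{th:ue} is shown in section \ref{sect:ue}.

\section{The theories $T$ and $K$}\label{sect:theory}

\begin{definition}\label{df:pattern}
A \emph{pattern} $P$ consists of a number $s$ and a finite set $E$ of triples $(i,i',g)$, where $i,i'\leq s$ and $g$ is a partial map from $\{0,\dots,i-1\}$ to $\{0,\dots,i'-1\}$. We require $g(0)>0$ for at least one triple.

$\Phi_P$ says that there are ordinals $\alpha_0<\dots<\alpha_s$ and, for each $(i,i',g)\in E$, an elementary embedding $j:V_{\alpha_i}\to V_{\alpha_{i'}}$ with $j(\alpha_l)=\alpha_{g(l)}$ for $l\in{\rm dom}(g)$.
\end{definition}

Let $P_r$ have $s=r+2$ and the single triple $(s,s,g)$, where $g(0)=1$ and $g(l)=l$ for $2\leq l<s$. Then $\Phi_{P_r}$ holds iff some elementary $j:V_{\lambda+r}\to V_{\lambda+r}$ has critical point below a limit ordinal $\lambda$. In one direction let $\lambda$ be the supremum of the critical sequence and restrict $j$. In the other let $\alpha_0$ be the critical point, $\alpha_1=j(\alpha_0)$ and $\alpha_{2+l}=\lambda+l$. Thus $P_0$ gives I3 and $P_1$ gives I1.

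We need tuples which, like Quine's pairs, do not raise infinite ranks. For $i\in\omega$ let $i*y=(y\setminus\omega)\cup\{i\}\cup\{i+1+r:r\in y\cap\omega\}$, and put
\[
\la x_0,\dots,x_l\ra=\{i*y: i\leq l,\ y\in x_i\},\qquad (z)_i=\{y:i*y\in z\}.
\]
The map $(i,y)\mapsto i*y$ is injective, keeps finite ranks finite and leaves infinite ranks unchanged. So each $V_\alpha$ with $\alpha\geq\omega$ is closed under these operations, and $(z)_i$ is defined over it by a fixed formula. Thus $V_\alpha$ can quantify over finite sequences of its elements even when $\alpha$ is a successor.

Fix a pattern. The \emph{constants} are the symbols $c_0,\dots,c_s,w,o$ and the members $e$ of $E$. Whenever $e=(i,i',g)$ is under discussion, $d$ and $d'$ stand for $c_i$ and $c_{i'}$.

The theory $K$ has two sorts. For \emph{numbers} it has $0,S,+,\cdot,=$. For \emph{points} it has the constants and a relation $<$, but no equality. There is one more relation, written $p(u,v,m)$, between points $p,u,v$ and a number $m$. We write $p(u,v)$ for $p(u,v,0)$, and $e(\vec x,\vec y)$ for $\bigwedge_i e(x_i,y_i)$. The formula $\varphi^a$ results from $\varphi$ by restricting the point quantifiers to points ${<}a$.

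\begin{definition}
The axioms of $K$ are the universal closures of the following. Here $\varphi$ contains none of the constants, and in (K3)--(K5) all its free point variables are shown.
\begin{description}
\item[(K1)] $<$ is transitive and $c_0<\dots<c_s$. The equality axioms for numbers, and the recursion equations for $+$ and $\cdot$.
\item[(K2)] For all $a,b$ there is a $p$ (not free in $\varphi$) such that
\begin{gather*}
\forall x(x<a\lor x<b\to x<p),\qquad \forall z(a<z\land b<z\to p<z),\\
\forall u,v<p\,\forall m\,(p(u,v,m)\leftrightarrow\varphi).
\end{gather*}
\item[(K3)] $\vec x<w\to(\varphi^w(\vec x)\leftrightarrow\varphi(\vec x))$.
\item[(K4)] For $e\in E$: $e(c_l,c_{g(l)})$ for $l\in{\rm dom}(g)$, $\forall x<d\,\exists y<d'\,e(x,y)$, and
\[
e(\vec x,\vec y)\to(\varphi^d(\vec x)\leftrightarrow\varphi^{d'}(\vec y)).
\]
\item[(K5)] For $e\in E$: if $e(\vec x,\vec y)$, there are $p,p'$ with $e(p,p')$ and
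\[
\forall u<d\,(p(u,u)\leftrightarrow\varphi^d(u,\vec x)),\qquad
\forall u<d'\,(p'(u,u)\leftrightarrow\varphi^{d'}(u,\vec y)).
\]
\item[(K6)] Only in the setting with questions: $\forall a<w\,\exists b\,o(a,b)$, and
\[
o(a,b)\land o(a',b')\land\varphi(a)\to b<b'\lor b'<b\lor\varphi(a').
\]
\end{description}
\end{definition}

\begin{lemma}\label{lem:int}
There is an interpretation $M$ of $T$ in $K$, with an elementary translation of proofs. Moreover $K$ defines a map $\nu$ from $\omega^M$ to the numbers which preserves $0,S,+,\cdot$.
\end{lemma}

\begin{proof}
We argue in $K$. `Definable' refers to the whole language, with parameters. Two applications of (K3) give
\begin{equation}\label{eq:up}
\forall\vec x<w\,\varphi(\vec x)\to\forall\vec x\,\varphi(\vec x).
\end{equation}
Hence every point has a point above it. By (K3) the same is true among the points ${<}w$, and there are such points. We also have
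\begin{equation}\label{eq:coll}
\exists b\,\forall x<a\,(\exists y\,\varphi(x,y,\vec z)\to\exists y<b\,\varphi(x,y,\vec z)).
\end{equation}
Indeed, for $a,\vec z<w$ we can take $b=w$ by (K3), and then (\ref{eq:up}) applies.

\emph{Equality.} We divide by bisimilarity, as in \cite{F1}. Let $u\eps x$ mean $u<x\land x(u,u)$. For a relation $R$ let
\[
R^+(x,y):\Leftrightarrow\forall u\eps x\,\exists v\eps y\,R(u,v)\land\forall v\eps y\,\exists u\eps x\,R(u,v).
\]
$R$ is a bisimulation if $R\subset R^+$. Let $R_r=\{(u,v):u,v<r\land r(u,v)\}$, and put $x\approx y$ iff $R_r^+(x,y)$ for some bisimulation $R_r$. Then $\approx$ is a bisimulation. It contains every definable bisimulation $R$. For if $R(x,y)$, then (K2) with $a=x$, $b=y$ gives an $r$ such that $R_r$ is the restriction of $R$ to the points ${<}r$, and this $r$ witnesses $x\approx y$. Note that $r<c$ whenever $x,y<c$. So the definition of $\approx$ is absolute for the points ${<}c$, for every $c$.

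Having the same $\eps$-members is a reflexive bisimulation, and bisimulations are closed under inverses and composition. Thus $\approx$ is an equivalence relation. Let $M$ consist of its classes $[x]$, with $[u]\in[x]$ iff $\exists v\eps x\,(u\approx v)$. Having the same $\in$-members is again a bisimulation, so $M$ is extensional.

\emph{The axioms of $\ZF$.} Let $M_a=\{[u]:u<a\}$. It is transitive, and $[a]\subset M_a$. By (K2) every definable subclass of $M_a$ is a set of $M$, and this set lies in $M_b$ for each $b>a$. Hence
\begin{equation}\label{eq:level}
M_b=\bigcup_{a<b}\mathcal P(M_a).
\end{equation}
Any two sets lie in a common $M_a$, by (K2). This gives Separation for all formulas of $K$, Pairing, Union and Power Set. Collection follows from (\ref{eq:coll}), and $M_w$ witnesses Infinity.

Next we use an argument of D. Scott \cite{Sc}. Suppose that a nonempty definable class $X$ of points has no $<$-minimal member. Let $C=\bigcap_{a\in X}M_a$. By (\ref{eq:level}) the set $\{x\in C:x\notin x\}$ lies in $M_b$ for each $b\in X$, hence in $C$, which is absurd. So induction along $<$ is available, and Foundation follows. By this induction and (\ref{eq:level}), each $M_a$ is a level $V_\alpha$ of $M$. Write $M_{c_i}=V_{\alpha_i}$. Then $\alpha_0<\dots<\alpha_s$.

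\emph{The embeddings.} Let $e\in E$, $M_d=V_\alpha$ and $M_{d'}=V_\beta$. Put $J([x])=[y]$ when $x<d$, $y<d'$ and $e(x,y)$. By (K4) and the absoluteness of $\approx$, this defines a map $J:V_\alpha\to V_\beta$ which preserves each given $\in$-formula. It is a set by Separation. Applying (K4) to the formula `$[x]=M_z$' gives $J(V_{\alpha_l})=V_{\alpha_{g(l)}}$, so $J(\alpha_l)=\alpha_{g(l)}$. By induction $J$ fixes the hereditarily finite sets in its domain. Since one of the maps $J$ moves $\alpha_0$, all $\alpha_i$ are infinite.

We must show that $J$ is elementary in the sense of $M$. For $m\in\omega^M$ let $W^\alpha_m$ be the set of $z\in V_\alpha$ such that $(z)_0$ is a formula of length ${<}m$ which holds in $V_\alpha$ at $(z)_1,(z)_2,\dots$. A fixed formula, independent of $\alpha$, defines $W^\alpha_{m+1}$ over $(V_\alpha,\in,W^\alpha_m)$ from the parameter $m$. By (K5) and induction on $m$ there are $p,p'$ with $e(p,p')$ such that $p(u,u)$ defines $W^\alpha_m$ on the points ${<}d$, and $p'(u,u)$ defines $W^\beta_m$ on the points ${<}d'$. By (K4), $z\in W^\alpha_m$ iff $J(z)\in W^\beta_m$. As $J((z)_i)=(J(z))_i$, the map $J$ is elementary. Thus $M\models\Phi_P$.

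\emph{Choice.} Assume (K6), and let $X\subset M_w$ be nonempty. Among the pairs $(a,b)$ with $a<w$, $[a]\in X$ and $o(a,b)$, take one with $b$ minimal. By (K6) any other such pair $(a',b')$ has $a\approx a'$. So $X\mapsto[a]$ is a definable choice function. Thus every family of nonempty sets in $M_w$ has a choice function, and by (\ref{eq:up}) every such family in $M$ has one.

\emph{Numbers.} By (K2) every definable relation between $M_w$ and the numbers is coded by a point. So Dedekind's proof of the recursion theorem gives $\nu$ with $\nu(0)=0$ and $\nu(x+1)=S\nu(x)$. Induction on $\omega^M$ shows that $\nu$ preserves $+$ and $\cdot$.
\end{proof}

\section{Hydras}\label{sect:hydra}

The \emph{scopes} are the symbols $c_0,\dots,c_s,w$ and $\infty$.

\begin{definition}
A \emph{node} consists of a finite set of points, a point for each constant, a relation $<$ on the points, a finite set of definitions, and a number of \emph{heads}.

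A \emph{label} over the node is either \emph{open}, of the form $k[a_1,\dots,a_l]$, or \emph{sealed}, of the form $p(u,v)$. Here $k$ is a scope and $a_i,p,u,v$ are points. A \emph{template} $L$ is an open label whose entries may also be the blanks $\circ_1,\circ_2$, and $L(u,v)$ is the result of filling them with $u,v$. A \emph{definition} is an expression $p=(a,b,L)$ with points $p,a,b$ and a template $L$.

After every change, $<$ is closed under transitivity and, for each definition $p=(a,b,L)$, under
\begin{equation}\label{eq:join}
x<a\mbox{ or }x<b\ \Rightarrow\ x<p,\qquad a<z\mbox{ and }b<z\ \Rightarrow\ p<z.
\end{equation}
By convention $x<\infty$ for all points $x$.
\end{definition}

\begin{definition}
A \emph{hydra} is a node, its \emph{root}, with a finite list of limbs. A \emph{limb} is a pair of a body and a label over the root. A \emph{body} is either a natural number or a triple $(A,m,L^*)$. Here $A$ is a hydra, $m$ is a number called the \emph{degree}, and the \emph{inner label} $L^*$ is an open label over the root of $A$.

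A limb is open or sealed according to its label. The body of an open limb must be a triple whose inner label has the same length as the label. A limb whose body is a number is a \emph{stump}; the number is $0$ unless stated otherwise.

The \emph{initial hydra} $A_x$ has $x$ heads, the constants as its points, the order $c_0<\dots<c_s$, no definitions, and the stumps $e(c_l,c_{g(l)})$ for $e\in E$, $l\in{\rm dom}(g)$.
\end{definition}

Each node has its own points. They are passed to another node only by the following operation. A \emph{cargo} for a body $B=(A,m,k^*[\vec a^*])$ consists of
\begin{itemize}
\item a finite set $Z$ with a relation $<$, a subset $I$, and a tuple $\vec a$ as long as $\vec a^*$, such that $Z=I\cup\{\vec a\}$;
\item a list of limbs whose labels have their points in $Z$. Each is sealed, or is open of degree ${<}m$ with its scope erased.
\end{itemize}
The hydra $B+Z$ is obtained from $A$ as follows. Add a disjoint copy of $(Z,<)$ to its root, identify each $a_i$ with $a_i^*$, and put the points of $I$ below $k^*$. Then attach the limbs of the cargo, giving the open ones the scope $k^*$.

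Tuples $\vec x,\vec y$ are \emph{$e$-linked} if for each $i$ some limb has the label $e(x_i,y_i)$, or $x_i,y_i$ are the same blank.

\begin{definition}[Hydra's responses]\label{df:resp}
A hydra is \emph{dead} if its root has no head. Otherwise, in round $t=1,2,\dots$ of an $n$-battle, Hercules chops off a head of the root. The wounded hydra $A$ then makes one of the following moves at its root.
\begin{description}
\item[(r1)] \emph{Budding.} Choose $m\leq n$ and an open label $L$ of length ${\leq}n$. Add the limb with body $(A,m,L)$ and label $L$.
\item[(r2)] \emph{Grafting.} Choose an open limb $(B,k[\vec a])$. Let $I=\{x:x<k\}$ and $Z=I\cup\{\vec a\}$, ordered as in the root. Load on this cargo all limbs with points in $Z$ which are sealed, or have scope $k$ and smaller degree than $B$. The new hydra is $B+Z$.
\item[(r3)] \emph{Defining.} Add a new point $p$ and a definition $p=(a,b,L)$, where $a,b,L$ are over the old points and $L$ has length ${\leq}n$.
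\item[(r4)] \emph{Sprouting}, for an $e\in E$.

(a) Choose $a<d$. Add a new point $b<d'$ and a stump $e(a,b)$.

(b) Choose definitions $p=(d,d,d[\vec x])$ and $p'=(d',d',d'[\vec y])$ with $\vec x,\vec y$ $e$-linked. Add a stump $e(p,p')$.
\item[(r5)] \emph{Copying.} Add a limb with the body of an old limb, changing the label in either direction between

(a) $p(u,v)$ and $L(u,v)$, if $p=(a,b,L)$ is a definition and $u,v<p$;

(b) $d[\vec x]$ and $d'[\vec y]$, if $e\in E$ and $\vec x,\vec y$ are $e$-linked;

(c) $w[\vec x]$ and $\infty[\vec x]$, if $\vec x<w$.
\item[(r6)] \emph{Asking}, only in the setting with questions.

(a) Choose $a<w$. Add a new point $b$ and a stump $o(a,b)$ whose body is any number ${\leq}t+1$.

(b) Choose stumps $o(a,b)$ and $o(a',b')$. Hercules must add $b<b'$, or add $b'<b$, or identify $a$ with $a'$. The last answer is allowed only if the two bodies are equal.
\end{description}
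\end{definition}

The finite list of possible responses is an elementary function of $A,n,t$.

\subsection{Termination}

Fix $n$ and work in $T$. We consider only hydras in which degrees and lengths of open labels and templates are at most $n$. They are coded in $V_\omega$.

The \emph{mortal} hydras form the least set such that a hydra is mortal if each of its responses leads to a mortal hydra, in case (r6b) for some allowed answer. Here we drop the bound $t+1$ in (r6a). Dead hydras are vacuously mortal. The actual battle is finitely branching. So, by induction on this definition, Hercules can kill a mortal hydra within a bounded number of rounds, from any given round on.

A \emph{valuation} of a set of points assigns sets of infinite rank to them so that $x<y$ implies that the value of $x$ has smaller rank than that of $y$.

\begin{definition}
Let $X$ be $V$ or a set $V_\alpha$ with $\alpha>\omega$. Let $B$ be a body which is a triple, and $\vec x$ a tuple of sets of infinite rank as long as its inner label. By recursion on the degree, $G_X(B,\vec x)$ says that $B+Z$ is mortal for every cargo $Z$ for $B$ which has a valuation $\sigma$ such that
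\begin{enumerate}
\item $\sigma(\vec a)=\vec x$, and $\sigma$ maps $I$ into $X$;
\item $\la C,\sigma u,\sigma v\ra\in\sigma p$ for each sealed limb $(C,p(u,v))$ of the cargo;
\item $G_X(C,\sigma\vec u)$ for each open limb $(C,[\vec u])$ of the cargo.
\end{enumerate}
For other arguments $G_X$ is false.
\end{definition}

Since degrees are at most $n$, the class $G_V$ is given by a formula without parameters. By the reflection theorem fix a limit ordinal $\theta>\omega$ such that $G_V$ and $G_{V_\theta}$ agree on $V_\theta$.

\begin{lemma}\label{lem:local}
For each $l\leq n$ there is a formula $\chi$ such that for all $\alpha>\omega$ and $x_1,\dots,x_l\subset V_\alpha$,
\[
G_{V_\alpha}(B,\vec x)\iff(V_\alpha,\in,x_1,\dots,x_l)\models\chi(B).
\]
\end{lemma}

\begin{proof}
Use induction on the degree. Cargoes lie in $V_\omega$, and mortality is defined by quantifying over $V_{\omega+1}$. A valuation satisfying condition 1 is given by $\vec x$ and one tuple in $V_\alpha$. In these data `$y\in\sigma u$' is a first-order relation of $y$ and $u$. From it we can express equality of values, their membership in $V_\alpha$, the conditions on their ranks, and condition 2. For condition 3, substitute this relation for the predicates in the formulas for smaller degrees. Only finitely many lengths have to be distinguished.
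\end{proof}

Fix witnesses for $\Phi_P$. Let $j:V_\alpha\to V_\beta$ be the embedding for $e$. If $x\subset V_\alpha$ is defined over $V_\alpha$ from parameters, let $\hat\jmath(x)$ be defined over $V_\beta$ by the same formula from their $j$-images. Then $\hat\jmath$ is well defined and extends $j$. Moreover $j$ is elementary from $(V_\alpha,\in,\vec x)$ to $(V_\beta,\in,\hat\jmath\vec x)$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:j}
G_{V_\alpha}(B,\vec x)\iff G_{V_\beta}(B,\hat\jmath\vec x).
\end{equation}

The \emph{intended values} of $c_i$, $w$ and $e$ are $\alpha_i$, $\theta$ and $\{\la0,x,\hat\jmath x\ra:x\in{\rm dom}(\hat\jmath)\}$. In the setting with questions, choose an injection $f$ of $\omega\times V_\theta$ into the infinite ordinals, and give $o$ the value $\{\la m,x,f(m,x)\ra:m\in\omega,x\in V_\theta\}$. Otherwise give it the value $\omega$. For the scopes $k=c_i,w,\infty$ let $G_k$ be $G_{V_{\alpha_i}},G_{V_\theta},G_V$, respectively. Fix a $\star\in V_\omega$ which is not a body.

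\begin{definition}
A valuation $\rho$ of the root of a hydra is \emph{correct} if the following hold.
\begin{enumerate}
\item The constants have their intended values.
\item For each definition $p=(a,b,k[\vec t\,])$, with $\gamma$ the larger of the ranks of $\rho a,\rho b$,
\[
\rho p=\{\la B,x,y\ra:x,y\in V_\gamma\setminus V_\omega,\ G_k(B,(\rho\vec t\,)(x,y))\}\cup\{\la\star,x,x\ra:x\in V_\gamma\}.
\]
\item $\la B,\rho u,\rho v\ra\in\rho p$ for each sealed limb $(B,p(u,v))$.
\item $G_k(B,\rho\vec a)$ for each open limb $(B,k[\vec a])$.
\end{enumerate}
\end{definition}

The set in clause 2 has rank exactly $\gamma$. So closing the order under (\ref{eq:join}) preserves correctness.

\begin{lemma}\label{lem:mortal}
A hydra with a correct valuation is mortal. Hence $T$ proves $\forall x\,(h_n(x)<\infty)$, by a proof elementary in $n$.
\end{lemma}

\begin{proof}
Use induction on the number of heads of the root. Let $\rho$ be correct. After (r2) the result is mortal by $G_k(B,\rho\vec a)$, applied to the restriction of $\rho$ to the cargo. After any other response the root has fewer heads, so it suffices to find a correct valuation.

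(r1). We need $G_k(B,\rho\vec a)$ for $B=(A,m,k[\vec a])$. Let $Z$ and $\sigma$ be as in the definition of $G_k$. The valuations $\rho$ and $\sigma$ agree on identified points, and together they form a correct valuation of $B+Z$. The root of $B+Z$ has as many heads as that of the wounded hydra $A$. So $B+Z$ is mortal by the induction hypothesis.

(r3). Define $\rho p$ by clause 2.

(r4). In (a) put $\rho b=j(\rho a)$. In (b), by Lemma \ref{lem:local}, one formula defines $\rho p$ over $(V_\alpha,\in,\rho\vec x)$ and $\rho p'$ over $(V_\beta,\in,\rho\vec y)$, blanks being omitted. As $\rho\vec y=\hat\jmath(\rho\vec x)$, we get $\rho p'=\hat\jmath(\rho p)$.

(r5). The new limb satisfies clause 3 or 4 by clause 2, by (\ref{eq:j}), or by the choice of $\theta$, respectively.

(r6). In (a) put $\rho b=f(m,\rho a)$, where $m$ is the body. In (b) Hercules compares the ordinals $\rho b$ and $\rho b'$. If they are equal, then the bodies are equal and $\rho a=\rho a'$, so he may identify $a$ with $a'$.

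Finally, the intended values form a correct valuation of $A_x$.
\end{proof}

\section{Finite proof figures}\label{sect:proof}

We reformulate $K$ with a single connective. The atomic formulas of $K$ are formulas of every scope. If $Y_1,\dots,Y_l$ have scope $k$ and $\vec z$ are variables of either sort, then
\[
\No^k\vec z\,(Y_1,\dots,Y_l)
\]
is a \emph{compound} formula of scope $k$. It means that no $\vec z<k$ satisfy all $Y_i$. Here $\vec z<k$ is the set of atoms $z_i<k$ for the point variables $z_i$, and is empty for $k=\infty$. The \emph{depth} of a formula is the nesting depth of $\No$. The formula $X^{[k]}$ is $X$ with its scope changed to $k$ throughout.

Constants are treated as variables which are never bound and never new. A superscript does not count as an occurrence of a variable. The formulas of $K$ are identified with those of scope $\infty$, by $\lnot Y=\No^\infty(Y)$, $Y\land Y'=\lnot\No^\infty(Y,Y')$ and $\forall zY=\No^\infty z(\lnot Y)$.

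A \emph{mark} is an expression $D(p,a,b,X)$, where $X=X(u,v,m)$ is compound and the variables $u,v,m$ count as bound. A \emph{sequent} is a finite set of formulas and marks, read as a contradictory set of assumptions. Fix a polynomial equation $Q(\vec y)$. \emph{Proof figures} are built as follows.

\medskip\noindent
[{\bf Axioms}]
\begin{description}
\item[$(ax)$] A sequent containing $\No^k\vec z\,(\vec Y(\vec z))$, $\vec t<k$ and all $Y_i(\vec t\,)$, for some terms $\vec t$.
\item[$(goal)$] A sequent containing $Q(\vec y)$.
\end{description}

\noindent
[{\bf Inference rules}]
\[
\frac{\Gamma,\No^k\vec z\,(\vec Y)\qquad\Gamma,\vec z<k,\vec Y}{\Gamma}\ (cut)
\qquad
\frac{\Gamma,b<b'\qquad\Gamma,b'<b\qquad\Gamma,Y(a')}{\Gamma}\ (ask)
\]
In $(cut)$ the variables $\vec z$ are new. In $(ask)$, $\Gamma$ contains $o(a,b)$, $o(a',b')$ and $Y(a)$. Moreover $\Gamma$ may be inferred from $\Gamma\cup\Delta$ in the following cases, where $\vec x$ lists all free point variables of $X$.
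\begin{description}
\item[(e0)] $\Delta=\{Y'\}$, where $Y'$ is an order atom following from the order atoms and marks of $\Gamma$ by transitivity and (\ref{eq:join}), or an instance of $t=t$ or of a recursion equation, or a formula $Y(t')$ with $Y(t)$ and $t=t'$ in $\Gamma$.
\item[(e3)] $\Delta=\{D(p,a,b,X)\}$ with $p$ new.
\item[(e4)] (a) $\Delta=\{b<d',e(a,b)\}$ with $b$ new, if $a<d$ is in $\Gamma$.

(b) $\Delta=\{e(p,p')\}$, if $\Gamma$ contains all $e(x_i,y_i)$ and the marks $D(p,d,d,X^{[d]}(\vec x))$ and $D(p',d',d',X^{[d']}(\vec y))$.
\item[(e5)] $\Gamma$ contains one formula of a pair below, and $\Delta$ consists of the other:

(a) $p(u,v,t)$ and $X(u,v,t)$, if $\Gamma$ contains $D(p,a,b,X)$, $u<p$, $v<p$;

(b) compound $X^{[d]}(\vec x)$ and $X^{[d']}(\vec y)$, if $\Gamma$ contains all $e(x_i,y_i)$;

(c) compound $X^{[w]}(\vec x)$ and $X^{[\infty]}(\vec x)$, if $\Gamma$ contains $\vec x<w$.
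\item[(e6)] $\Delta=\{o(a,b)\}$ with $b$ new, if $a<w$ is in $\Gamma$.
\end{description}
The rules $(ask)$ and (e6) are present only in the setting with questions. Let $\Gamma_0$ consist of the atoms $c_i<c_{i+1}$ and $e(c_l,c_{g(l)})$.

\begin{lemma}\label{lem:embed}
A proof of $Y$ in $K$ can be transformed elementarily into a proof figure of $\Gamma_0,\lnot Y$ without $(goal)$. If $K$ proves $\exists\vec y\,Q(\vec y)$, we obtain a proof figure of $\Gamma_0$.
\end{lemma}

\begin{proof}
Weakening is admissible, after renaming new variables. Read a Gentzen sequent $\Gamma\Rightarrow\Delta$ as $\Gamma,\lnot\Delta$. Then $Y,\lnot Y$ is an instance of $(ax)$, and a $(cut)$ on $\lnot Y$ is Gentzen's cut on $Y$. The left rule for $\No^\infty\vec z\,(\vec Y)$ is obtained from $(ax)$ by cuts on the $\lnot Y_i(\vec t\,)$. The right rule is a $(cut)$ on $\No^\infty\vec z\,(\vec Y)$ whose left premise is an axiom. So classical logic is available.

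Next let $k\neq\infty$. If a sequent contains one of $\varphi^{[k]}$ and the relativization $\varphi^k$, then the other may be added. This is seen by induction on $\varphi$. Cut on the formula to be added. In the right premise convert its immediate subformulas by the induction hypothesis, and finish by $(ax)$.

In the schemata of $K$ we may assume that $\varphi$ is compound, replacing it by $\lnot\lnot\varphi$. Now (K1) follows from $\Gamma_0$ and (e0), and (K2) from (e3), (e0), (e5a). (K3) follows from (e5c), and (K4) from $\Gamma_0$, (e4a), (e5b). For (K5) introduce two marks by (e3), and use (e4b), (e0), (e5a). (K6) follows from (e6) and $(ask)$.

Finally, a proof of $\exists\vec y\,Q$ gives a figure of $\Gamma_0,\No^\infty\vec y\,(Q)$. Apply $(cut)$ with the axiom $\Gamma_0,Q(\vec y)$ as right premise.
\end{proof}

\subsection{Annotated hydras}

Fix a proof figure $\mathcal P$ of $\Gamma_0$. Let $n$ bound the depth and the number of occurrences of point variables of each formula in it, including those in marks. The hydra will keep notes, which are not part of the battle. At each node it records a subfigure of $\mathcal P$, an assignment of points and numbers to the variables, and a \emph{tag} for each point. Constants are assigned their own points. Almost all variables have the default value $c_0$ or $0$.

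Let $X$ be compound of scope $k$. Under an assignment, its \emph{label} is $k[\vec a]$, where $\vec a$ lists the values of the free \emph{occurrences} of point variables from left to right. Its \emph{skeleton} is obtained by erasing these occurrences and all scopes, and by evaluating the maximal number terms without bound variables. Names of bound variables are ignored. For $X(u,v,m)$ in a mark, the label is a template with blanks for $u,v$, and the skeleton $\Sigma(m)$ retains the variable $m$.

The tags are ${\sf nil}$, ${\sf eq}$, ${\sf idx}$, and the pairs $(\Sigma,\vec\tau)$ of a skeleton and a list of tags and blanks. The constants $e$ have the tag ${\sf eq}$, $o$ has ${\sf idx}$, and the others have ${\sf nil}$. Write $\tau(a)$ for the tag of $a$. The tags of points receive \emph{serial numbers} $0,1,2,\dots$ in the order of their first appearance in the battle.

\begin{definition}\label{df:holds}
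We define two notions by simultaneous recursion on annotated hydras. The following \emph{hold} at the root, under its assignment.
\begin{enumerate}
\item An order atom or an equation holds if it is true.
\item $D(p,a,b,X)$ holds if $p=(a,b,L)$ is a definition, where $L=k[\vec t\,]$ is the label of $X$, and $\tau(p)=(\Sigma,\tau(\vec t\,))$, where $\Sigma$ is the skeleton of $X$.
\item A compound formula with label $k[\vec a]$ and skeleton $\Sigma$ holds if some limb with this label has a body defending $(\Sigma,\tau(\vec a))$.
\item $p(u,v,t)$ holds if there is a limb $(B,p(u,v))$ such that
\begin{itemize}
\item if $\tau(p)={\sf eq}$, then $\tau(u)=\tau(v)$;
\item if $\tau(p)={\sf idx}$, then $B$ is the serial number of $\tau(u)$;
\item if $\tau(p)=(\Sigma,\vec\tau)$, then $B$ defends $(\Sigma(t),\vec\tau(\tau(u),\tau(v)))$.
\end{itemize}
\end{enumerate}
A body $(A,m,k[\vec a])$ \emph{defends} $(\Sigma,\vec\tau)$ if the following are true at the root of $A$. The recorded figure ends with a $(cut)$ whose conclusion holds. The cut formula has skeleton $\Sigma$, depth $m$ and label $k[\vec a]$, and $\tau(\vec a)=\vec\tau$. The number of heads is at least the height of the figure, where axioms have height $0$.

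An annotated hydra is \emph{ready} if the end-sequent of the figure at its root holds, and the root has more heads than the height of that figure.
\end{definition}

What holds continues to hold when points, order relations, definitions or limbs are added, and when points with equal tags are identified. Whether a body defends a pair does not depend on where it is attached. If $x$ exceeds the height of $\mathcal P$, then $A_x$ annotated with $\mathcal P$ is ready.

\section{Reductions on finite proof figures}\label{sect:red}

\begin{lemma}\label{lem:step}
Suppose that the hydra is ready in round $t$, and at most $t+2$ tags have appeared. Then either the assignment at the root solves $Q$, or the hydra has a response after which it is ready again, whatever Hercules answers. At most one new tag appears.
\end{lemma}

\begin{proof}
Consider the last inference of the figure at the root, with conclusion $\Gamma$. If it is (e0), the premise holds already, and we pass to it without a move. If the figure is $(goal)$, we have a solution. In Cases 1--3 below the root loses one head and passes to a premise, so it keeps enough heads.

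\smallskip\noindent
{\bf Case 1}. A $(cut)$ on $X$. The hydra buds, with the label and the depth of $X$, and copies its notes into the new body. This body defends the skeleton of $X$ with the right tags. So the left premise $\Gamma,X$ holds.

\smallskip\noindent
{\bf Case 2}. One of (e3)--(e6). The hydra makes the move with the same number, which for (e6) is (r6a). A new variable is assigned the new point.

For (e3), tag $p$ as in Definition \ref{df:holds}.2. For (e4a), put $\tau(b)=\tau(a)$. For (e4b) and (e5b), the atoms $e(x_i,y_i)$ hold, so the tuples are $e$-linked and $\tau(\vec x)=\tau(\vec y)$. Skeletons do not show scopes. Hence $\tau(p)=\tau(p')$ in (e4b), and the copied body defends the required pair in (e5b). The same is clear for (e5c). For (e5a) the mark holds, so clauses 3 and 4 of Definition \ref{df:holds} make the same demand on the body. For (e6), put $\tau(b)={\sf nil}$ and let the body of the stump be the serial number of $\tau(a)$, which is at most $t+1$. In each case the premise holds.

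\smallskip\noindent
{\bf Case 3}. An $(ask)$. The limbs witnessing $o(a,b)$ and $o(a',b')$ are stumps, and the hydra presents them to Hercules. If he adds $b<b'$ or $b'<b$, the first or the second premise holds. If he identifies $a$ with $a'$, the serial numbers are equal, so $\tau(a)=\tau(a')$. Then $\Gamma$ still holds, and so does $Y(a')$.

\smallskip\noindent
{\bf Case 4}. An $(ax)$, containing $X=\No^k\vec z\,(\vec Y)$, $\vec t<k$ and all $Y_i(\vec t\,)$. Let $(B,k[\vec a])$ be the limb witnessing $X$. The hydra grafts with this limb, and becomes $B+Z$.

The figure recorded in $B$ ends with a $(cut)$ with some conclusion $\Gamma^*$. Its cut formula $\No^{k^*}\vec z\,(\vec Y^*)$ has the same skeleton as $X$. Its label $k^*[\vec a^*]$ is the inner label of $B$, and $\tau(\vec a^*)=\tau(\vec a)$. Let the points of the cargo keep their tags, and its bodies their notes. Only points with equal tags are identified, so $\Gamma^*$ holds in $B+Z$.

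Assign the values of $\vec t$ to the new variables $\vec z$. The points among these values lie in $I$, so $\vec z<k^*$ holds. All points of $Y_i(\vec t\,)$ lie in $Z$, and the grafting takes them to the corresponding points of $Y_i^*(\vec z)$. Corresponding number terms have equal values. So order atoms and equations remain true. Any other $Y_i(\vec t\,)$ is witnessed by a limb which is sealed, or has scope $k$ and smaller degree than $B$. That limb is in the cargo, and it witnesses $Y_i^*(\vec z)$ in $B+Z$.

Thus the right premise of the $(cut)$ holds. Its figure is lower than the one recorded in $B$, so $B+Z$ is ready.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We begin with assertion 3, arguing in $\EA$. By Lemma \ref{lem:mortal}, $T$ proves each $\Sigma^0_1$-sentence $h_n(x)<\infty$. So the 1-consistency of $T$ implies $\HH$.

Conversely assume $\HH$, and let $T$ prove a $\Sigma^0_1$-sentence. By \cite{GD}, every $\Sigma^0_1$-formula, in particular the universal one, is equivalent in $\EA$ to a Diophantine formula. So we may take the sentence to be $\exists\vec y\,Q(\vec y)$. By Lemma \ref{lem:int}, $K$ proves that $Q$ has a solution in $\omega^M$, and hence, applying $\nu$, in the numbers. Lemma \ref{lem:embed} gives a figure $\mathcal P$ of $\Gamma_0$. Choose $n$ and $x$ as in section \ref{sect:proof}, so that $A_x$ is ready.

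Let the hydra follow Lemma \ref{lem:step}, while Hercules plays so as to win within $h_n(x)$ rounds. A ready hydra is not dead. Hence a solution of $Q$ appears before the battle ends. The annotated hydra after $r$ rounds has size elementary in $r$, $x$ and $\mathcal P$, and readiness is an elementary predicate. So this induction is available in $\EA$. The unprovability of $\HH$ now follows from G\"odel's second theorem. Assertion 1 follows too, since a theory with a transitive model is 1-consistent.

The first part of assertion 2 is Lemma \ref{lem:mortal}. Let $F$ be a provably total recursive function of $T$, which we may take to be increasing. Put
\[
F'(x)=2^{2^{x(F(x^2)+1)}},
\]
and let $\exists\vec z\,Q(x,y,\vec z)$ be a Diophantine definition of $F'(x)=y$ for which $T$ proves totality. Let $C$ be the range of $\nu$. Then $K$ proves
\[
C(0),\qquad\forall x(C(x)\to C(Sx)),\qquad\forall x(C(x)\to\exists y\exists\vec z\,Q(x,y,\vec z)).
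\]
Take fixed figures for these sentences, and instantiate the second one $x$ times. For $x\geq1$ this gives a figure of $\Gamma_0$ with goal $Q(\bar x,y,\vec z)$ and height ${<}cx$. Here $c$ and the bound $n$ do not depend on $x$, because numerals affect neither depths nor labels.

So a solution, which must have $y=F'(x)$, appears within $h_n(cx)$ rounds. New numbers are assigned only in Case 4, where they are bounded by a fixed polynomial in $x$ and the earlier numbers. Also $h_n(cx)\geq cx$, since the hydra can keep budding. Hence, for a constant $c'$,
\[
F'(x)\leq2^{2^{c'h_n(cx)}}.
\]
Thus $h_n(cx)>F(x^2)\geq F(c(x+1))$ for large $x$. Finally $h_n$ is nondecreasing, since any battle can be imitated with one more head at every node. So $h_n$ eventually dominates $F$.
\end{proof}

\section{Hydras at the level of I0}\label{sect:ue}

Take the pattern $P_1$, with its single triple $e$ and $d=d'=c_3$. In Definition \ref{df:resp} delete (r4b), and replace (r5b) by the exchange of
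\[
\infty[\vec x]\quad\mbox{and}\quad\infty[\vec y],\qquad\mbox{if $\vec x,\vec y$ are $e$-linked.}
\]

\begin{proof}[Proof of Theorem \ref{th:ue}]
For termination fix $n$, and let $\lambda$ witness $\UE$. The set
\[
A=\{\la B,\vec x\ra:\vec x\in V_{\lambda+1},\ G_V(B,\vec x)\}
\]
is an ordinal definable subset of $V_{\lambda+1}$. Take an embedding $j$ for it. Then $G_V(B,\vec x)$ is equivalent to $G_V(B,j\vec x)$ for $\vec x\in V_{\lambda+1}$. Let $\alpha_0$ be the critical point, $\alpha_1=j(\alpha_0)$, $\alpha_2=\lambda$ and $\alpha_3=\lambda+1$. The proof of Lemma \ref{lem:mortal} now applies, with $j$ in place of $\hat\jmath$ and this equivalence in place of (\ref{eq:j}).

For the lower bound delete (K5) and (e4b). Replace the schema in (K4) by $e(\vec x,\vec y)\to(\varphi(\vec x)\leftrightarrow\varphi(\vec y))$, and use the scope $\infty$ on both sides of (e5b). Sections \ref{sect:proof} and \ref{sect:red} are otherwise unchanged. In Lemma \ref{lem:int} only the step on embeddings is affected.

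That step now gives a set $J:V_{\alpha_3}\to V_{\alpha_3}$ of $M$ which preserves each given $\in$-formula \emph{as evaluated in $M$}. It moves $\alpha_0$ and fixes $\lambda=\alpha_2$, so it maps $V_{\lambda+1}$ into itself. Suppose that $\lambda$ does not witness $\UE$ in $M$. Let $A$ be the least counterexample in the canonical well-ordering of the ordinal definable sets. Then the satisfaction relation of $(V_{\lambda+1},\in,A)$ is defined in $M$ from $\lambda$ by a single formula. So $J$ preserves it, and $J$ restricts to an elementary embedding of this structure into itself with critical point below $\lambda$. This contradicts the choice of $A$. Hence $M\models\UE$, and the three assertions follow as before.

In the setting with questions, $\HH$ therefore implies the consistency of $\ZFC+\UE$, and by \cite{ABGL} that of $\ZFC+{\rm I0}$. G\"odel's second theorem gives the last claim.
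\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGL} J. P. Aguilera, J. Bagaria, G. Goldberg and P. L\"ucke, Large cardinals beyond HOD, preprint, 2025.

\bibitem{A1} T. Arai, Hydras for $\omega_1$, arXiv:1508.01548.

\bibitem{A2} T. Arai, Hydra games for recursively Mahlo operations, arXiv:1808.04522.

\bibitem{Bu} W. Buchholz, An independence result for $(\Pi^1_1\mbox{-CA})+{\rm BI}$, Ann. Pure Appl. Logic 33 (1987), 131--155.

\bibitem{Co} T. Coquand, A semantics of evidence for classical arithmetic, J. Symbolic Logic 60 (1995), 325--337.

\bibitem{F1} H. Friedman, The consistency of classical set theory relative to a set theory with intuitionistic logic, J. Symbolic Logic 38 (1973), 315--319.

\bibitem{F2} H. Friedman, postings 389 (February 2010) and 818 (June 2018) to the FOM mailing list.

\bibitem{GD} H. Gaifman and C. Dimitracopoulos, Fragments of Peano's arithmetic and the MRDP theorem, in: Logic and Algorithmic, Monogr. Enseign. Math. 30 (1982), 187--206.

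\bibitem{Gi} J.-Y. Girard, Y. Lafont and P. Taylor, Proofs and Types, Cambridge University Press, 1989.

\bibitem{Go} G. Goldberg, Even ordinals and the Kunen inconsistency, arXiv:2006.01084.

\bibitem{KP} L. Kirby and J. Paris, Accessible independence results for Peano arithmetic, Bull. London Math. Soc. 14 (1982), 285--293.

\bibitem{Kr} J.-L. Krivine, Typed lambda-calculus in classical Zermelo-Fraenkel set theory, Arch. Math. Logic 40 (2001), 189--205.

\bibitem{Mo} W. Moczyd{\l}owski, A normalizing intuitionistic set theory with inaccessible sets, arXiv:0707.1981.

\bibitem{Sc} D. Scott, Axiomatizing set theory, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part II (1974), 207--214.

\end{thebibliography}

\end{document}
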